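\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\probmeas}{\mathcal{M}_1}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Paths}{Paths}

\begin{document}

\title{Constructive neutral measures and Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin proved that there is a measure for which every sequence is Martin-L\"of random, and Day and Miller proved that no such measure has a Turing degree. We show that Levin's theorem is constructive for Schnorr tests: each uniform Schnorr integral test is passed on all sequences by some computable measure. The proof uses mod $2$ cohomology as a decidable certificate for the existence of fixed points. We deduce that a Turing degree contains a measure for which every sequence is uniformly Schnorr random if and only if it is high. This measure can be taken equivalent to the fair-coin measure. We also settle Rute's conjecture on Schnorr tests for classes of measures. It is true for computable convex classes, while for computable classes in general the set of random points need not be Borel.
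\end{abstract}

\maketitle

\section{Introduction}

A uniform test of randomness takes a probability measure $\mu$ and a sequence $x$, and returns a number $t_\mu(x)$ measuring the evidence that $x$ was not drawn from $\mu$. Levin \cite{Lev76} discovered that a single measure can defeat all uniform Martin-L\"of tests on all sequences. Such measures are called neutral. Their existence is proved with Sperner's lemma or Kakutani's theorem; see G\'acs \cite{Gac05}, Day and Miller \cite{DM13}, and the recent treatment by Canel \cite{Can26}. These arguments are nonconstructive, and necessarily so. Day and Miller showed that a neutral measure has no Turing degree, and that the oracles which compute one are exactly those of PA degree.

Rute \cite{Rut18} extended Schnorr randomness to noncomputable measures by requiring that $\mu\mapsto\int t_\mu\,d\mu$ be computable. He showed that much of the Martin-L\"of theory carries over. Among his closing questions \cite[\S12]{Rut18} are whether his notion has new neutral measures, how hard these are to compute, and what the right tests are for a class of measures. This paper answers these questions. All of the answers rest on a constructive form of Levin's theorem.

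\subsection{Constructing neutral measures}

The following is our main result. Definitions are recalled in Section~\ref{sec:background}.

\begin{thm}\label{thm:main}
Let $t$ be a uniform Schnorr integral test on $\{0,1\}^\NN$ and let $\delta>0$ be rational. From $t$ and $\delta$ one can effectively find a computable probability measure $\mu$ such that
\[
t_\mu(x)\leq\int t_\mu\,d\mu+\delta\qquad\text{for all }x\in\{0,1\}^\NN.
\]
Moreover, $t_\mu$ is a computable function.
\end{thm}

It is classical that a Schnorr test for a computable measure is passed by some computable point. Theorem~\ref{thm:main} is a counterpart in which the measure is constructed and every point passes.

Computable forecasts are known to exist against a continuous betting strategy which sees only the forecasts made so far \cite{VTS05}. There one solves a one-dimensional equation at each step. A uniform test sees the whole measure at once, so we face a single infinite-dimensional fixed point problem. Its exact solutions may all be noncomputable, and Theorem~\ref{thm:main} is false for $\delta=0$ (Remark~\ref{rem:zero}).

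The theorem also fails for the next stronger type of test, the martingale tests used to define computable randomness. For these we extend the theorem of Day and Miller.

\begin{thm}\label{thm:mart}
There is a computable map $\mu\mapsto\nu_\mu$ on the probability measures on $\{0,1\}^\NN$ such that whenever $\mu$ has a Turing degree, some $x$ satisfies $\sup_n\nu_\mu[x\res n]/\mu[x\res n]=\infty$.
\end{thm}

\subsection{Degrees of neutral measures}

Rute conjectured that some form of the Day--Miller theorem holds for Schnorr randomness, possibly with truth-table degrees in place of Turing degrees. The truth-table form is true (Proposition~\ref{prop:tt}). The Turing form is false, and we determine exactly where it fails.

\begin{thm}\label{thm:degrees}
The following hold for Schnorr randomness. They also hold with ``weakly neutral'' in place of ``neutral.''
\begin{enumerate}
\item A Turing degree contains a neutral measure if and only if it is high. Each high degree contains neutral measures which are equivalent to the fair-coin measure and arbitrarily close to it in total variation.
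\item An oracle computes a Cauchy name for a neutral measure if and only if it is high or of PA degree.
\end{enumerate}
\end{thm}

So there is an absolutely continuous measure for which every sequence, including $000\ldots$, is Schnorr random. No computable sequence is Martin-L\"of random for such a measure. Hence the two kinds of weak neutrality differ. Also, the Schnorr version of the class of never continuously random sequences of Reimann and Slaman \cite{RS15} is empty. Both facts answer questions of Rute. The closest earlier result is his example of a measure for which $000\ldots$ is Schnorr random without being an atom \cite[Prop.~12.1]{Rut18}.

\subsection{Classes of measures}

Let $K$ be an effectively compact class of measures. A point is Martin-L\"of random for some member of $K$ if and only if it passes a single test which is valid for all members of $K$ \cite{Lev73,BGHRS11}. Rute conjectured the following analogue. A point is Schnorr random for some member of $K$ if and only if it passes every \emph{Schnorr $K$-test}, that is, every lower semicomputable $u\geq0$ whose integral is a computable function on $K$.

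\begin{thm}\label{thm:classes}
\leavevmode
\begin{enumerate}
\item Let $K$ be a computable class of probability measures on a computable metric space. A point passes all Schnorr $K$-tests if and only if it is Schnorr random for some measure in the closed convex hull of $K$. In particular, the conjecture holds for computable convex classes.
\item There is a computable class $K$ for which $\bigcup_{\mu\in K}\SR_\mu$ is not Borel. Hence no countable family of Borel tests characterizes this set.
\item The conjecture fails for some convex effectively compact class.
\end{enumerate}
\end{thm}

Part (1) applies, for example, to the stationary measures and to the exchangeable measures on $\{0,1\}^\NN$.

\subsection{Outline}

Section~\ref{sec:background} reviews the background. Section~\ref{sec:large} introduces a decidable notion of largeness for sets of measures, and Section~\ref{sec:main} uses it to prove Theorem~\ref{thm:main}. Sections~\ref{sec:degrees}, \ref{sec:classes}, and~\ref{sec:mart} prove Theorems~\ref{thm:degrees}, \ref{thm:classes}, and~\ref{thm:mart}, respectively. Section~\ref{sec:closing} lists open problems.

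\section{Computable measure theory and uniform tests}\label{sec:background}

We use the conventions of \cite[\S2]{Rut18} for computable analysis. If $\XX$ is a computable metric space, so is the space $\probmeas(\XX)$ of probability measures on it. Write $\Omega=\{0,1\}^\NN$ and $\PP=\probmeas(\Omega)$, and let $\lambda$ be the fair-coin measure.

We use the following standard facts freely. The integral of a nonnegative lower semicomputable function is lower semicomputable in the measure and any parameters. The integral of a computable function with computable bounds is computable. The spaces $\Omega$ and $\PP$ are effectively compact, and maxima of computable functions over them are computable.

\begin{defn}[Rute]
Let $K\subseteq\probmeas(\XX)$ be effectively closed. A \emph{uniform Schnorr integral test on $K$} is a lower semicomputable $t\colon K\times\XX\to[0,\infty]$ such that $\mu\mapsto\int t_\mu\,d\mu$ is finite and computable on $K$. By default $K=\probmeas(\XX)$. A point $x$ is \emph{Schnorr $\mu$-random} ($x\in\SR_\mu$) if $t_\mu(x)<\infty$ for all uniform Schnorr integral tests $t$.
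\end{defn}

\begin{thm}[{Rute \cite[Thm.~5.3, Prop.~6.2]{Rut18}}]\label{thm:restrict}
If $K$ is effectively closed and $\mu\in K$, then $x\in\SR_\mu$ if and only if $t_\mu(x)<\infty$ for all uniform Schnorr integral tests $t$ on $K$.
\end{thm}

A \emph{uniform Martin-L\"of test} is a lower semicomputable $t\geq0$ with $\int t_\mu\,d\mu\leq1$ for all $\mu$. These tests define $\MLR_\mu$, and there is a universal one \cite{Gac05}.

\begin{defn}
For either type of test, $\mu\in\PP$ is \emph{neutral} if $\sup_xt_\mu(x)<\infty$ for every test $t$. It is \emph{weakly neutral} if every $x\in\Omega$ is $\mu$-random.
\end{defn}

A measure \emph{has Turing degree} $\deg(A)$ if $A$ computes a Cauchy name for it and each of its Cauchy names computes $A$. An oracle is \emph{high} if it computes a function which dominates all computable functions. (This is Martin's characterization; see \cite{DH10}.)

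\begin{thm}[Day and Miller \cite{DM13}, using Miller \cite{Mil04}]\label{thm:DM}
\leavevmode
\begin{enumerate}
\item For $\mu\in\PP$, we have $x\in\MLR_\mu$ if and only if $x$ is Martin-L\"of $\mu$-random relative to some Cauchy name for $\mu$.
\item Every PA degree computes a Cauchy name for a Martin-L\"of neutral measure. Every Cauchy name for a Martin-L\"of weakly neutral measure has PA degree.
\end{enumerate}
\end{thm}

Our last preliminary writes a Schnorr test as a rapidly converging series.

\begin{lem}\label{lem:series}
Let $t$ be a uniform Schnorr integral test on an effectively compact set $K$, and let $(w_n)$ be a computable sequence of positive rationals. Then $t=\sum_{n\geq0}f_n$ for a computable sequence of nonnegative computable functions $f_n$, with computable bounds, such that
\[
\int f_n(\mu,x)\,d\mu(x)<w_n\qquad(\mu\in K,\ n\geq1).
\]
\end{lem}

\begin{proof}
Write $t$ as the supremum of a nondecreasing computable sequence of computable functions $h_k$ with $0\leq h_k\leq k$. For rational $w>0$, the sets $\{\mu\in K:\int(t_\mu-h_k(\mu,\cdot))\,d\mu<w\}$ are uniformly effectively open in $K$, increase with $k$, and cover $K$. By effective compactness we can find $k(0)<k(1)<\cdots$ such that for $w=w_{n+1}$ the $k(n)$th set is all of $K$. Put $f_0=h_{k(0)}$ and $f_n=h_{k(n)}-h_{k(n-1)}$.
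\end{proof}

\section{Large sets of measures}\label{sec:large}

We first describe the idea. Provisionally, call a closed set $T$ of measures $\varepsilon$-large if for every continuous map $\gamma$ from measures to measures, some $\mu\in T$ satisfies $\mu\geq\varepsilon\gamma(\mu)$. One can think of $\varepsilon$ as an amount of mass still held in reserve. By the fixed point theorem, the set of all measures is $1$-large. Imposing a constraint $\mu\geq\alpha\gamma(\mu)$ spends $\alpha$ of the reserve. If $T$ is a union of two sets, then averaging two counterexamples shows that one of the sets is $\varepsilon/2$-large.

So we can shrink $T$ towards a point at a cost which is known in advance, however finely the constraints depend on $\mu$. The terms of a Schnorr test can be made small enough to fit this budget. The difficulty is that we have no effective way to tell which of the two sets is large. We therefore replace the provisional notion by a cohomological one which obeys the same rules and is decidable.

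The ingredients are classical. Lemma~\ref{lem:essential}(2) is the Lusternik--Schnirelmann cup product argument, which Karasev \cite{Kar14} has applied to covering theorems. Lemma~\ref{lem:essential}(3) is a parametrized fixed point theorem of the kind studied by Browder \cite{Bro60} and Mertens \cite{Mer92}. Halving the reserve is analogous to Jockusch's argument \cite{Joc89} for bounded diagonally noncomputable functions.

\subsection{Essential maps}

In this subsection all spaces are compact and metrizable, all maps are continuous, and $H^*$ is \v{C}ech cohomology with coefficients in $\mathbb{Z}/2$ (see \cite[Ch.~6]{Spa66}). A \emph{cell} is a compact convex set $B$ of dimension $d\geq1$ in a Euclidean space. Let $\partial B$ be its relative boundary and let $[B]$ be the generator of $H^d(B,\partial B)$.

\begin{defn}
A map $f\colon Z\to B$ into a cell is \emph{essential} if $f^*[B]\neq0$ in $H^d(Z,f^{-1}(\partial B))$.
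\end{defn}

\begin{lem}\label{lem:essential}
Let $B$, $B_1$, $B_2$, and $C$ be cells.
\begin{enumerate}
\item The identity of $B$ is essential. An essential map has nonempty domain. If $f\circ k$ is essential, so is $f$.
\item If $(f_1,f_2)\colon Z\to B_1\times B_2$ is essential and $Z=Z_1\cup Z_2$ with $Z_1,Z_2$ closed, then $f_1|Z_1$ or $f_2|Z_2$ is essential.
\item If $f\colon Z\to B$ is essential and $h\colon Z\times C\to B$ is any map, then the projection $\{(z,c):f(z)=h(z,c)\}\to C$ is essential.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from functoriality.

(2) Let $E_i=f_i^{-1}(\partial B_i)$ and $u_i=f_i^*[B_i]\in H^*(Z,E_i)$. The hypothesis says that $u_1\smile u_2\neq0$ in $H^*(Z,E_1\cup E_2)$. Suppose neither restriction is essential. By excision, $u_i$ vanishes in $H^*(Z_i\cup E_i,E_i)\cong H^*(Z_i,Z_i\cap E_i)$. By the exact sequence of the triple, $u_i$ lifts to $H^*(Z,Z_i\cup E_i)$. The product of the lifts lies in $H^*(Z,Z)=0$ and maps to $u_1\smile u_2$, a contradiction.

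(3) On $W=Z\times C$ put $f_1(z,c)=f(z)$ and $f_2(z,c)=c$. By the K\"unneth formula, $(f_1,f_2)$ is essential. For $k\geq1$ let
\[
W_1^k=\{|f_1-h|\geq1/k\},\qquad W_2^k=\{|f_1-h|\leq1/k\}.
\]
We claim $f_1|W_1^k$ is not essential. Push $h$ slightly towards an interior point of $B$. This gives a map $h'$ into the interior of $B$ which never agrees with $f_1$ on $W_1^k$. Let $r(w)$ be the point where the ray from $h'(w)$ through $f_1(w)$ leaves $B$. Then $r$ is continuous on $W_1^k$ and agrees with $f_1$ on $f_1^{-1}(\partial B)$. So the straight-line homotopy from $f_1$ to $r$ is a homotopy of maps of pairs. Since $r$ maps into $\partial B$, the claim follows.

By (2), $f_2|W_2^k$ is essential for every $k$. The sets $W_2^k$ decrease to $\{f_1=h\}$. By the continuity of \v{C}ech cohomology, $f_2$ is essential on this intersection.
\end{proof}

\subsection{Largeness}

For $m\geq1$ let $\Delta_m$ be the simplex of probability vectors indexed by $\{0,1\}^m$. Vectors are compared coordinatewise. Write $\mu\res m\in\Delta_m$ for the marginal of a measure, or of a vector of higher level, on the first $m$ bits. For a nonnegative vector $v$ indexed by $\{0,1\}^m$, let $\bar v$ be the measure which spreads the mass $v(\sigma)$ uniformly over $[\sigma]$. For $T\subseteq\Delta_m$ put $[T]=\{\mu\in\PP:\mu\res m\in T\}$.

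\begin{defn}
Let $0<\varepsilon\leq1$. A closed set $T\subseteq\Delta_m$ is \emph{$\varepsilon$-large} if the projection $(v,\rho)\mapsto\rho$ from
\[
D_\varepsilon(T)=\{(v,\rho)\in T\times\Delta_m:v\geq\varepsilon\rho\}
\]
to $\Delta_m$ is essential.
\end{defn}

By Lemma~\ref{lem:essential}(1), to show that $T$ is $\varepsilon$-large it suffices to find a compact space $Z$ and maps $v\colon Z\to T$ and $\rho\colon Z\to\Delta_m$ such that $\rho$ is essential and $v\geq\varepsilon\rho$. In particular $\Delta_m$ is $1$-large. Large sets are nonempty, and largeness is preserved by enlarging $T$ or decreasing $\varepsilon$.

\begin{lem}\label{lem:large}
Let $T\subseteq\Delta_m$ be $\varepsilon$-large.
\begin{enumerate}
\item If $m'\geq m$, then $\{v'\in\Delta_{m'}:v'\res m\in T\}$ is $\varepsilon$-large.
\item If $0<\alpha<\varepsilon$ and $\gamma\colon T\to\Delta_m$ is continuous, then $\{v\in T:v\geq\alpha\gamma(v)\}$ is $(\varepsilon-\alpha)$-large.
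\item If $T=T_1\cup T_2$ with $T_1,T_2$ closed, then $T_1$ or $T_2$ is $\varepsilon/2$-large.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we apply Lemma~\ref{lem:essential}(3) to the projection $D_\varepsilon(T)\to\Delta_m$.

(1) The coordinate $\rho'\in\Delta_{m'}$ is essential on the set of $(v,\rho,\rho')$ with $(v,\rho)\in D_\varepsilon(T)$ and $\rho=\rho'\res m$. On this set let
\[
v'=\varepsilon\rho'+\overline{(v-\varepsilon\rho)}\res m'.
\]
Then $v'\res m=v\in T$ and $v'\geq\varepsilon\rho'$.

(2) The coordinate $\rho'\in\Delta_m$ is essential on the set of $(v,\rho,\rho')$ with $(v,\rho)\in D_\varepsilon(T)$ and
\[
\rho=\frac{\alpha}{\varepsilon}\gamma(v)+\frac{\varepsilon-\alpha}{\varepsilon}\rho'.
\]
On this set $v\geq\alpha\gamma(v)$ and $v\geq(\varepsilon-\alpha)\rho'$.

(3) The pair $(\rho_1,\rho_2)\in\Delta_m\times\Delta_m$ is essential on the set $Z$ of $(v,\rho,\rho_1,\rho_2)$ with $(v,\rho)\in D_\varepsilon(T)$ and $\rho=(\rho_1+\rho_2)/2$. Let $Z_i$ be the part of $Z$ where $v\in T_i$. By Lemma~\ref{lem:essential}(2), $\rho_i$ is essential on $Z_i$ for some $i$. There we have $v\geq(\varepsilon/2)\rho_i$.
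\end{proof}

A \emph{rational polyhedron} is a finite union of convex polytopes with rational vertices.

\begin{lem}\label{lem:decide}
Given $m$, a rational $\varepsilon$, and a rational polyhedron $T\subseteq\Delta_m$, one can decide whether $T$ is $\varepsilon$-large.
\end{lem}

\begin{proof}
The set $D_\varepsilon(T)$ is a rational polyhedron and the projection is linear. So we can compute triangulations of $D_\varepsilon(T)$ and $\Delta_m$ for which the projection is simplicial. On polyhedral pairs, \v{C}ech cohomology agrees with simplicial cohomology. The question is now one of linear algebra over $\mathbb{Z}/2$.
\end{proof}

\section{A computable neutral measure for each Schnorr test}\label{sec:main}

The next lemma handles one term of a test. We will find a measure which puts mass $\alpha$ near the points where that term is largest.

\begin{lem}\label{lem:step}
Let $T\subseteq\Delta_m$ be an $\varepsilon$-large rational polyhedron, let $g\colon\PP\times\Omega\to[0,\infty)$ be continuous, and let $0<\alpha<\varepsilon$ and $\theta>0$. For all sufficiently large $m'$ there is an $(\varepsilon-\alpha)$-large rational polyhedron $T'\subseteq\Delta_{m'}$ such that $[T']\subseteq[T]$ and
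\begin{equation}\label{eq:step}
\alpha\,g(\mu,x)<\int g(\mu,y)\,d\mu(y)+\theta\qquad(\mu\in[T'],\ x\in\Omega).
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa=\theta/4$. By uniform continuity, for all large $m'$ we have $|g(\mu,x)-g(\mu',x')|\leq\kappa$ whenever $\mu\res m'=\mu'\res m'$ and $x\res m'=x'\res m'$. By Lemma~\ref{lem:large}(1) we may assume $m=m'$.

For $v\in\Delta_m$ and $\sigma\in\{0,1\}^m$, put $G(v,\sigma)=g(\bar v,\sigma0^\infty)$ and $M(v)=\max_\sigma G(v,\sigma)$. Let $\gamma(v)\in\Delta_m$ be proportional to
\[
\sigma\mapsto\max\{0,\ G(v,\sigma)-M(v)+\kappa\}.
\]
Then $\gamma$ is continuous, so $C=\{v\in T:v\geq\alpha\gamma(v)\}$ is $(\varepsilon-\alpha)$-large by Lemma~\ref{lem:large}(2).

Let $\mu\in[C]$ and $v=\mu\res m$. The cylinders $[\sigma]$ with $\gamma(v)(\sigma)>0$ have total $\mu$-measure at least $\alpha$, and on them $g(\mu,\cdot)\geq M(v)-2\kappa$. Since $g\geq0$, we get $\int g(\mu,y)\,d\mu(y)\geq\alpha(M(v)-2\kappa)$. On the other hand $g(\mu,x)\leq M(v)+\kappa$ for all $x$. So \eqref{eq:step} holds on $[C]$.

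The set of $v$ such that \eqref{eq:step} holds for all $x$ and all $\mu$ with $\mu\res m=v$ is open, since its complement is the image of a compact set. Cover $C$ by finitely many rational polytopes inside this open set, and let $T'$ be the intersection of their union with $T$.
\end{proof}

Now we handle a sequence of terms. It is crucial that the constants $\alpha_n$ do not depend on the functions $g_n$.

\begin{thm}\label{thm:sequence}
Fix a rational $\eta\in(0,1)$. There is a computable sequence of positive rationals $\alpha_n$, with $\alpha_0=1-\eta$, and an algorithm with the following property. Given a computable sequence of computable functions $g_n\colon\PP\times\Omega\to[0,\infty)$, it computes a measure $\xi\in\PP$ such that
\begin{equation}\label{eq:sequence}
g_n(\xi,x)\leq\frac1{\alpha_n}\int g_n(\xi,y)\,d\xi(y)+\eta2^{-n}\qquad(n\in\NN,\ x\in\Omega).
\end{equation}
The programs for $g_0,\ldots,g_n$ determine $\xi\res(n+1)$ to within $2^{-n}$ in the $\ell^1$-norm. The result holds relative to any oracle $A\in\Omega$, with the same $\alpha_n$.
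\end{thm}

\begin{proof}
For each $n$, effectively cover $\Delta_{n+1}$ by $k_n$ rational polytopes of $\ell^1$-diameter at most $2^{-n}$. Define
\[
\varepsilon_0=1,\qquad\alpha_0=1-\eta,\qquad\varepsilon_{n+1}=2^{-k_n}(\varepsilon_n-\alpha_n),\qquad\alpha_{n+1}=\varepsilon_{n+1}/2.
\]
We construct $\varepsilon_n$-large rational polyhedra $T_n$, starting with $T_0=\Delta_1$. Given $T_n$, search for a rational polyhedron $T_{n+1}$, in some $\Delta_m$ with $m\geq n+1$, such that
\begin{enumerate}
\item[(a)] $T_{n+1}$ is $\varepsilon_{n+1}$-large and $[T_{n+1}]\subseteq[T_n]$,
\item[(b)] the marginals $v\res(n+1)$ for $v\in T_{n+1}$ all lie in one of the $k_n$ polytopes, and
\item[(c)] inequality \eqref{eq:step} holds on $[T_{n+1}]$ with $g=g_n$, $\alpha=\alpha_n$, and $\theta=\alpha_n\eta2^{-n}$.
\end{enumerate}
Conditions (a) and (b) are decidable, using Lemma~\ref{lem:decide}. Condition (c) is computably enumerable, since it asserts a strict inequality between computable functions on an effectively compact set.

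The search succeeds. Lemma~\ref{lem:step} gives an $(\varepsilon_n-\alpha_n)$-large rational polyhedron $T'$, of level at least $n+1$, which satisfies (c) and $[T']\subseteq[T_n]$. The $k_n$ polytopes divide $T'$ into $k_n$ rational polyhedra. By repeated use of Lemma~\ref{lem:large}(3), one of them is $\varepsilon_{n+1}$-large.

The sets $[T_n]$ are nonempty, compact, and nested. By (b) their intersection is a single measure $\xi$, which is computable with the stated accuracy. By (c) it satisfies \eqref{eq:sequence}. The construction relativizes without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute an upper bound $M$ for $\int t_\mu\,d\mu$ on $\PP$, and choose a rational $\eta\in(0,1)$ with $M\eta/(1-\eta)+3\eta\leq\delta$. Write $t=\sum_nf_n$ as in Lemma~\ref{lem:series}, with $w_n=\alpha_n\eta2^{-n}$. Apply Theorem~\ref{thm:sequence} to $(f_n)$ and call the result $\mu$. Then for all $x$,
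\[
f_0(\mu,x)\leq\frac1{1-\eta}\int t_\mu\,d\mu+\eta,\qquad f_n(\mu,x)\leq2\eta2^{-n}\quad(n\geq1).
\]
Summing gives the inequality. The series converges uniformly at a computable rate, so $t_\mu$ is computable.
\end{proof}

\begin{rem}\label{rem:zero}
One cannot take $\delta=0$. By Orevkov \cite{Ore63} and Baigger \cite{Bai85}, there is a computable map $F$ from the triangle of probability vectors in $\mathbb{R}^3$ to itself with no computable fixed point. Let $v=(\mu[0],\mu[10],\mu[11])$, and let $e(x)$ be the unit vector indicating which of these cylinders contains $x$. Then
\[
t_\mu(x)=2+\langle F(v)-v,\ e(x)-v\rangle
\]
is a test with integral $2$. If $t_\mu\leq2$ everywhere, then $\langle F(v)-v,v'-v\rangle\leq0$ for every $v'$ in the triangle. Taking $v'=F(v)$ gives $F(v)=v$, so $\mu$ is not computable.
\end{rem}

\section{The degrees of neutral measures}\label{sec:degrees}

\subsection{High degrees suffice}

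A high oracle can combine all Schnorr tests into one. For the fair-coin measure this is due to Rupprecht \cite{Rup10}. We need a uniform version. Say that a function $F(\mu,x)$ has \emph{level $m$} if it depends on $x$ only through $x\res m$.

\begin{lem}\label{lem:engulf}
Let $A$ be high and let $(w_n)$ be a computable sequence of positive rationals. There are uniformly $A$-computable functions $F_n\colon\PP\times\Omega\to[0,\infty)$, of $A$-computable levels $m_n\geq1$, such that
\begin{enumerate}
\item $\int F_n(\mu,x)\,d\mu(x)\leq w_n$ for all $\mu$, and
\item every uniform Schnorr integral test $t$ satisfies $t\leq c+\sum_nF_n$ for some constant $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the functions $b(\mu,x)=\max\{0,Q_{x\res m}(\mu\res m)\}$, where $(Q_\sigma)_{|\sigma|=m}$ is a family of rational polynomials. Code them by natural numbers. By the Stone--Weierstrass theorem they are uniformly dense among the nonnegative continuous functions on $\PP\times\Omega$.

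Let $D\leq_TA$ dominate all computable functions, and put $w_n'=w_n/(n+1)$. For each $e\leq n$ such that the $e$th program halts on input $n$ within $D(n)$ steps, let $b_{e,n}$ be the function coded by the output. Let $F_n$ be the sum over these $e$ of
\[
\frac{w_n'\,b_{e,n}(\mu,x)}{\max\{w_n',\int b_{e,n}(\mu,y)\,d\mu(y)\}}.
\]
Then (1) holds.

Given $t$, write $t=\sum_nf_n$ as in Lemma~\ref{lem:series}, with bounds $w_n'/2$. By search we can find coded functions $b_n$ with $f_n<b_n<f_n+w_n'/2$. Let $e$ be a program computing their codes. For all large $n$, this program halts within $D(n)$ steps, and the corresponding summand of $F_n$ is $b_n$. So $f_n\leq F_n$ for all large $n$. The remaining $f_n$ are bounded, which proves (2).
\end{proof}

\begin{prop}\label{prop:high}
Let $A$ be high and let $\delta\in(0,1/6)$ be rational. There is a Schnorr neutral measure $\mu$ of Turing degree $\deg(A)$ which is equivalent to $\lambda$ and satisfies $|\mu(B)-\lambda(B)|\leq2\delta$ for all Borel sets $B$.
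\end{prop}

\begin{proof}
Take $(\alpha_n)$ from Theorem~\ref{thm:sequence} with $\eta=1/2$. Take $F_n$ and $m_n$ from Lemma~\ref{lem:engulf} with $w_n=\alpha_n4^{-n}$. Fix a real $r$ of the same Turing degree as $A$ with $|r-1/2|<\delta$.

For $\xi\in\PP$ let $S_n\xi=\overline{\xi\res m_n}$. Let $\Psi\xi$ be the distribution of the sequence $bx$, where the bit $b$ is $0$ with probability $r$, and $x$ is independent of $b$ with distribution
\[
(1-\delta)\lambda+\delta\sum_n2^{-n-1}S_n\xi.
\]
The map $\Psi$ is $A$-computable. Each $S_n\xi$ is absolutely continuous with respect to $\lambda$. So $\Psi\xi$ is equivalent to $\lambda$, and it is within $2\delta$ of $\lambda$ on every Borel set.

Put $g_n(\xi,x)=F_n(\Psi\xi,0x)+F_n(\Psi\xi,1x)$. This function has level $m_n$, so it has the same integral for $\xi$ as for $S_n\xi$. Since $r$ and $1-r$ both exceed $1/3$,
\[
\frac{\delta}{3}\,2^{-n-1}\int g_n(\xi,x)\,d\xi(x)\leq\int F_n(\Psi\xi,z)\,d(\Psi\xi)(z)\leq\alpha_n4^{-n}.
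\]
By Theorem~\ref{thm:sequence} relative to $A$, there is an $A$-computable $\xi$ with $g_n(\xi,x)\leq(6/\delta+1)2^{-n}$ for all $n$ and $x$. Let $\mu=\Psi\xi$. Then $\sum_nF_n(\mu,\cdot)$ is bounded, so $\mu$ is neutral by Lemma~\ref{lem:engulf}(2).

Finally, $A$ computes a Cauchy name for $\mu$. Every Cauchy name for $\mu$ computes $\mu[0]=r$, and hence computes $A$.
\end{proof}

\subsection{High degrees are necessary}

The next argument adapts the proof by Nies, Stephan, and Terwijn \cite{NST05} that a Schnorr random sequence of nonhigh degree is Martin-L\"of random.

\begin{prop}\label{prop:nonhigh}
Let $\mu$ be Schnorr weakly neutral. If some Cauchy name for $\mu$ is computable from a nonhigh oracle $A$, then $\MLR_\mu$ contains a cylinder.
\end{prop}

\begin{proof}
Write a universal uniform Martin-L\"of test $t$ as the supremum of a nondecreasing computable sequence of nonnegative computable functions $h_s$. It suffices to show that $t_\mu$ is bounded on some cylinder. Suppose not. Then $A$ computes a function $s$ such that
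\[
\max_{x\in[\sigma]}h_{s(n)}(\mu,x)>2^n\qquad\text{for all }\sigma\in\{0,1\}^n.
\]
Since $A$ is not high, some computable $u$ satisfies $u(n)\geq s(n)$ for infinitely many $n$. The function $t'=\sum_n2^{-n}h_{u(n)}$ is a uniform Schnorr integral test, because its $n$th term is computable and has integral at most $2^{-n}$. For each $N$, the set $\bigcup_{n\geq N}\{x:h_{u(n)}(\mu,x)>2^n\}$ is open and dense. By the Baire category theorem, $t'_\mu(x)=\infty$ for some $x$. This contradicts weak neutrality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
The existence statements follow from Proposition~\ref{prop:high} and Theorem~\ref{thm:DM}(2), since a Martin-L\"of neutral measure is Schnorr neutral.

Conversely, suppose a nonhigh $A$ computes a Cauchy name for a Schnorr weakly neutral $\mu$. Take $[\sigma]\subseteq\MLR_\mu$ from Proposition~\ref{prop:nonhigh}.

For (1), suppose that $\mu$ has degree $\deg(A)$. We argue as in \cite{DM13}. Choosing two bits at a time, $A$ computes some $x\in[\sigma]$ with $\mu[x\res(|\sigma|+2n)]\leq2^{-n}$ for all $n$. Every Cauchy name for $\mu$ computes $A$, so $x$ is random relative to none of them. This contradicts Theorem~\ref{thm:DM}(1).

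For (2), let primes denote deletion of the first $|\sigma|$ bits, both for sequences and for measures. If $s$ is a uniform Martin-L\"of test, so is $(\nu,x)\mapsto s_{\nu'}(x')$. Evaluating at $(\mu,\sigma y)$ shows that every $y$ is in $\MLR_{\mu'}$. Since $A$ computes a Cauchy name for $\mu'$, it has PA degree by Theorem~\ref{thm:DM}(2).
\end{proof}

Following \cite[Def.~6.5]{Rut18}, $\mu$ \emph{uniformly computes} $h$ if $h$ is the value at $\mu$ of a computable map defined on an effectively closed set. This is the analogue for measures of truth-table reducibility.

\begin{prop}\label{prop:tt}
A Schnorr weakly neutral measure does not uniformly compute any of its own Cauchy names.
\end{prop}

\begin{proof}
Suppose $h$ is computable on an effectively closed set $K\ni\mu$, and $h(\mu)$ is a Cauchy name for $\mu$. The set $K'$ of $\nu\in K$ such that $h(\nu)$ is a Cauchy name for $\nu$ is effectively closed. For $\nu\in K'$, use $h(\nu)$ to compute $x_\nu\in\Omega$ with $\nu[x_\nu\res2n]\leq2^{-n}$ for all $n$. Then $t_\nu=\sum_n\mathbf{1}_{[x_\nu\res2n]}$ is a uniform Schnorr integral test on $K'$, and $t_\mu(x_\mu)=\infty$. By Theorem~\ref{thm:restrict}, $x_\mu\notin\SR_\mu$.
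\end{proof}

\section{Schnorr randomness for classes of measures}\label{sec:classes}

\begin{defn}
A class $K\subseteq\probmeas(\XX)$ is \emph{computable} if $K=\{\nu_p:p\in\Omega\}$ for a computable map $p\mapsto\nu_p$. Equivalently, $K$ is nonempty, effectively compact, and contains a computable dense sequence. For an effectively compact $K$, a \emph{Schnorr $K$-test} is a lower semicomputable $u\colon\XX\to[0,\infty]$ such that $\mu\mapsto\int u\,d\mu$ is finite and computable on $K$. A point $x$ \emph{passes} $u$ if $u(x)<\infty$.
\end{defn}

Fix a computable class $K$, and for $\xi\in\PP$ let $\nu_\xi=\int\nu_p\,d\xi(p)$. The map $\xi\mapsto\nu_\xi$ is computable. Its image is the closed convex hull $\conv K$, which is therefore effectively compact.

A real function on $K$ is computable if and only if its composition with $p\mapsto\nu_p$ is computable. This is because the fiber over $\mu$ is effectively compact relative to any name for $\mu$. The same holds for $\conv K$ and $\xi\mapsto\nu_\xi$. It follows that $K$ and $\conv K$ have the same Schnorr tests.

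\subsection{Convex classes}

The plan is to apply Theorem~\ref{thm:sequence} on the parameter space $\Omega$. This gives a computable mixture at which finitely many given uniform tests become $K$-tests. We then add the remaining uniform tests one by one. Each is added so late that it hardly changes the values of the earlier tests at the given point.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(1)]
($\Leftarrow$) A Schnorr $K$-test is a uniform Schnorr integral test on $\conv K$ which does not depend on the measure. Apply Theorem~\ref{thm:restrict}.

($\Rightarrow$) Assume $x$ passes all Schnorr $K$-tests. For a function $f$ on $\XX$, put $\|f\|=\sup_p\int|f|\,d\nu_p$. If $u_0,u_1,\ldots$ are uniformly Schnorr $K$-tests and $\sum_i\|u_i\|$ converges at a computable rate, then $\sum_iu_i$ is a Schnorr $K$-test.

Let $t^0,t^1,\ldots$ list all uniform Schnorr integral tests, noneffectively. Take $(\alpha_n)$ from Theorem~\ref{thm:sequence} with $\eta=1/2$. On $\conv K$, write $t^e=\sum_nf^e_n$ as in Lemma~\ref{lem:series}, with $w_n=\alpha_n2^{-n}/(n+1)$. Define computable functions on $\PP\times\Omega$ by
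\[
\hat f^e_n(\xi,p)=\int f^e_n(\nu_\xi,y)\,d\nu_p(y).
\]
By Fubini's theorem, $\int\hat f^e_n(\xi,p)\,d\xi(p)<w_n$ for $n\geq1$.

Given positive integers $N_0<\cdots<N_{j-1}$, let $g_n$ be the sum of the $\hat f^e_n$ with $e<j$ and $N_e\leq n$. This sum has at most $n$ terms. Let $\xi$ be the measure which Theorem~\ref{thm:sequence} produces from $(g_n)$, and write $\mu(N_0,\ldots,N_{j-1})=\nu_\xi$. This is a computable member $\mu$ of $\conv K$, and by \eqref{eq:sequence},
\begin{equation}\label{eq:tail}
\|f^e_n(\mu,\cdot)\|\leq2^{1-n}\qquad(e<j,\ n\geq N_e).
\end{equation}
In particular, $t^e_\mu$ is a Schnorr $K$-test for each $e<j$.

We now choose $N_0,N_1,\ldots$ inductively. Write $\mu_j=\mu(N_0,\ldots,N_{j-1})$, and let $N_0=1$. Suppose $j\geq1$ and $\mu_j$ is defined. For $N>N_{j-1}$ let $\mu_{j,N}=\mu(N_0,\ldots,N_{j-1},N)$, which is computable uniformly in $N$. The constructions of $\mu_{j,N}$ and $\mu_j$ use the same programs for $g_n$ when $n<N$. Hence $\mu_{j,N}\to\mu_j$ as $N\to\infty$. Put
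\[
d_N(y)=\sum_{e<j}\sum_n\bigl|f^e_n(\mu_{j,N},y)-f^e_n(\mu_j,y)\bigr|.
\]
By \eqref{eq:tail}, each term with $n\geq N_{j-1}$ has norm at most $2^{2-n}$. So the $d_N$ are uniformly Schnorr $K$-tests, and $\|d_N\|$ is computable in $N$.

The norm of each single term tends to $0$ as $N\to\infty$. Indeed, the function
\[
(\mu,p)\mapsto\int|f^e_n(\mu,y)-f^e_n(\mu_j,y)|\,d\nu_p(y)
\]
is continuous on the compact set $\conv K\times\Omega$ and vanishes when $\mu=\mu_j$. Therefore $\|d_N\|\to0$.

Choose a computable increasing sequence $N(i)$ with $\|d_{N(i)}\|<2^{-i}$. Then $\sum_id_{N(i)}$ is a Schnorr $K$-test, so it is finite at $x$. Hence we can choose $N_j$ with $d_{N_j}(x)<2^{-j}$. This gives
\[
t^e_{\mu_{j+1}}(x)\leq t^e_{\mu_j}(x)+2^{-j}\qquad(e<j).
\]

For each $e$ we have $t^e_{\mu_{e+1}}(x)<\infty$, because $t^e_{\mu_{e+1}}$ is a Schnorr $K$-test. So $\sup_{j>e}t^e_{\mu_j}(x)<\infty$. Let $\mu\in\conv K$ be the limit of a subsequence of $(\mu_j)$. By lower semicontinuity, $t^e_\mu(x)<\infty$ for all $e$. Thus $x\in\SR_\mu$.
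\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(2)]
We work on $\XX=\Omega\times\Omega$. View a point $y$ of the first factor as a set of finite strings. Let $\Paths(y)$ be the set of $p\in\Omega$ all of whose initial segments lie in $y$.

For $p\in\Omega$ let $c_p(n)$ be the number of ones in $p\res n$. Let $\beta_p$ be the measure concentrated on $0^\infty$ and the points $0^n1^\infty$ for which $\beta_p[0^n]=2^{-c_p(n)}$. Put
\[
K=\{\delta_y\otimes\beta_p:p\in\Paths(y)\},
\]
where $\delta_y$ is the Dirac measure. This class is computable. It is parametrized by all pairs $(y,p)$, once we add the initial segments of $p$ to $y$.

Call $p$ \emph{sparse} if, for every computable $u$, we have $c_p(u(n))\leq n$ for almost all $n$.

\begin{claim*}
If $\mu=\delta_y\otimes\beta_p$, then $(y,0^\infty)\in\SR_\mu$ if and only if $p$ is sparse.
\end{claim*}

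Suppose $p$ is sparse. Write a given test as $\sum_nf_n$, as in Lemma~\ref{lem:series} with $w_n=4^{-n}$. By effective uniform continuity, there is a computable $u$ such that $f_n(\mu,(y,z))$ varies by at most $2^{-n}$ as $z$ ranges over $[0^{u(n)}]$. For almost all $n$ it follows that
\[
f_n(\mu,(y,0^\infty))\leq2^{-n}+4^{-n}2^{c_p(u(n))}\leq2^{1-n}.
\]
So the test is finite at $(y,0^\infty)$.

Conversely, suppose $u$ is computable and $c_p(u(n))>n$ infinitely often. Let $C_n=\Omega\times[0^{u(n)}]$. The test
\[
t_\nu=\sum_n\frac{2^{-n}\,\mathbf{1}_{C_n}}{\max\{2^{-n},\nu(C_n)\}}
\]
satisfies $t_\mu(y,0^\infty)=\infty$. This proves the claim.

A Schnorr random point lies in the support of its measure \cite[Prop.~6.8]{Rut18}. So $(y,0^\infty)$ is random for some member of $K$ if and only if $\Paths(y)$ contains a sparse sequence.

Fix, noneffectively, computable functions $u_0\leq u_1\leq\cdots$ such that every computable function is bounded by one of them. For $q\in\Omega$ let $\pi(q)$ be the sequence whose ones are at the positions
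\[
a_n=n+\sum_{i\leq n}u_{c_q(i)}(i).
\]
The map $\pi$ is continuous. If $q$ has infinitely many ones, then $(a_n)$ dominates all computable functions, so $\pi(q)$ is sparse. Otherwise $(a_n)$ is computable, and $u(n)=a_n+1$ shows that $\pi(q)$ is not sparse.

For compact $C\subseteq\Omega$, let $y(C)$ be the set of initial segments of members of $\pi(C)$. This depends continuously on $C$, and $\Paths(y(C))=\pi(C)$. So $(y(C),0^\infty)$ is random for some member of $K$ if and only if $C$ contains a sequence with infinitely many ones. By a theorem of Hurewicz \cite[\S27.B]{Kec95}, the set of such $C$ is complete analytic. Hence $\bigcup_{\mu\in K}\SR_\mu$ is not Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(3)]
Let $H$ denote prefix-free complexity. By Lathrop and Lutz \cite{LL99}, there is a computably random, hence Schnorr $\lambda$-random, sequence $x$ with $H(x\res n)\leq n/2$ for almost all $n$. Let $K$ be the set of $\mu\in\PP$ such that
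\[
\mu[0\sigma]=2^{-|\sigma|-1}\quad\text{and}\quad\mu[1\sigma]\geq2^{-H(\sigma)-1}\qquad\text{for all }\sigma.
\]
This class is convex and effectively compact. It is nonempty by Kraft's inequality.

Define $t_\mu(1z)=0$ and $t_\mu(0z)=\sum_n2^{3n/4}\mu[1(z\res n)]$. On $K$ the integral of $t_\mu$ is the constant $\frac14\sum_n2^{-n/4}$, and $t_\mu(0x)=\infty$. By Theorem~\ref{thm:restrict}, $0x$ is Schnorr random for no member of $K$.

Now let $u$ be a Schnorr $K$-test. The real $I=\int u(0z)\,d\lambda(z)$ is lower semicomputable. For every $\mu\in K$ we have
\[
I/2=\int u\,d\mu-\int_{[1]}u\,d\mu,
\]
and the right side is upper semicomputable on $K$. By effective compactness, $I$ is upper semicomputable, hence computable. So $z\mapsto u(0z)$ is a Schnorr integral test for $\lambda$, and $u(0x)<\infty$ \cite{Miy13}.
\end{proof}

\section{Martingale tests}\label{sec:mart}

A martingale can collect a constant gain whenever $\mu$ violates an equation by a constant amount. We use this to force $\mu$ to solve an infinite system of equations approximately. The system relays the result of a computation, however late it halts, back to one fixed coordinate. This yields a diagonalization modeled on Miller's construction of a continuous degree which is not a Turing degree \cite{Mil04}. We interpret $a/0$ as $\infty$ for $a>0$.

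\begin{proof}[Proof of Theorem~\ref{thm:mart}]
Call a string a \emph{node} if it is a concatenation of blocks $0^k1b$ with $k\in\NN$ and $b\in\{0,1\}$. For a node $\tau$, put $\tau_k=\tau0^k1$ and
\[
y_{\tau,k}(\mu)=\frac{\mu[\tau_k1]}{\max\{\mu[\tau_k],4^{-|\tau_k|}\}}.
\]

Let $(U^0_e,U^1_e)$ be the standard list of pairs of effectively open subsets of $\PP$. Choose uniformly computable functions $\varphi^i_{e,s}\colon\PP\to[0,1]$ which vanish off $U^i_e$ and, at each point of $U^i_e$, equal $1$ for all large $s$. Let $\vartheta\colon[0,1]\to[0,1]$ be computable, with $\vartheta=0$ on $[0,1/4]$ and $\vartheta=1$ on $[3/4,1]$. Let $q_{\tau,\langle e,s\rangle}$ be the truncation to $[0,1]$ of
\[
\vartheta(y_{\tau,\langle e,s+1\rangle})+\varphi^1_{e,s}-\varphi^0_{e,s},
\]
and put $\beta_{\tau,k}=q_{\tau,k}-y_{\tau,k}$. All of these are computable functions of $\mu$.

Define a $\mu$-martingale $d$ on the strings of positive measure. It starts at $1$ and changes only at the strings $\tau_k$, where
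\[
d(\tau_kb)=d(\tau_k)\bigl(1+\beta_{\tau,k}\cdot(b-p)\bigr),\qquad p=\mu[\tau_k1]/\mu[\tau_k].
\]
Let $\rho_\mu[\sigma]=d(\sigma)\mu[\sigma]$, with $\rho_\mu[\sigma]=0$ when $\mu[\sigma]=0$. This is a probability measure. It is computable in $\mu$, because $d(\sigma)$ is computable when $\mu[\sigma]>0$ and $0\leq d(\sigma)\leq2^{|\sigma|}$. Put $\nu_\mu=(\rho_\mu+\lambda)/2$.

Now let $\mu$ have Turing degree $\deg(A)$.

\begin{claim*}
For each node $\tau$ there is some $k$ with $|\beta_{\tau,k}(\mu)|>1/4$.
\end{claim*}

Suppose not. If $\mu\in U^1_e\smallsetminus U^0_e$, then $q_{\tau,\langle e,s\rangle}=1$ for large $s$, and so $y_{\tau,\langle e,s\rangle}\geq3/4$. By downward induction on $s$, we get $y_{\tau,\langle e,0\rangle}\geq3/4$. Similarly, if $\mu\in U^0_e\smallsetminus U^1_e$, then $y_{\tau,\langle e,0\rangle}\leq1/4$.

From $A$ we can compute a function $a\colon\NN\to\{0,1\}$ such that
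\[
a(e)=1\Rightarrow y_{\tau,\langle e,0\rangle}<3/4,\qquad a(e)=0\Rightarrow y_{\tau,\langle e,0\rangle}>1/4.
\]
Every Cauchy name for $\mu$ computes $a$. By Selman's theorem \cite{Sel71}, the graph of $a$ is therefore enumeration reducible to the set of basic open balls containing $\mu$. So there are uniformly effectively open sets $V^i_e$ such that $\mu\in V^i_e$ if and only if $a(e)=i$. By the recursion theorem, some $e$ has $U^i_e=V^i_e$ for both $i$. Either value of $a(e)$ now gives a contradiction. This proves the claim.

If some cylinder is $\mu$-null, any $x$ in it will do. Otherwise we build $x$ one block at a time. At the node $\tau$, take $k$ from the claim and append $0^k1b$, where $b=1$ if $\beta_{\tau,k}>0$ and $b=0$ otherwise. The martingale $d$ does not decrease. There are two cases.
\begin{itemize}
\item If $\mu[\tau_k]\geq4^{-|\tau_k|}$, then $p=y_{\tau,k}$. So $|b-p|\geq|\beta_{\tau,k}|>1/4$, and $d$ grows by a factor of at least $17/16$.
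\item Otherwise $\lambda[\tau_k]/\mu[\tau_k]>2^{|\tau_k|}$.
\end{itemize}
One of these cases occurs infinitely often, so $\nu_\mu[x\res n]/\mu[x\res n]$ is unbounded.
\end{proof}

\section{Closing remarks and open problems}\label{sec:closing}

For the fair-coin measure, Schnorr randomness and computable randomness occur in the same Turing degrees \cite{NST05}. Neutral measures separate the two types of test. By Theorem~\ref{thm:degrees}, every high degree contains a measure which defeats all uniform Schnorr tests. By Theorem~\ref{thm:mart}, no measure with a Turing degree defeats all uniform martingales. We leave the following problems open.

\begin{itemize}
\item Theorem~\ref{thm:degrees} identifies the Turing degrees which contain a Schnorr neutral measure. Which of the remaining continuous degrees contain one?
\item The proof of Theorem~\ref{thm:sequence} is an exhaustive search. If the terms of a test are computable in polynomial time, how quickly can a measure as in Theorem~\ref{thm:main} be computed?
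\item By Theorem~\ref{thm:classes}(1), Rute's conjecture holds for a computable class exactly when taking mixtures creates no new Schnorr random points. Is there a geometric description of the classes with this property?
\end{itemize}

\end{document}
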